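\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, array}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Explicit $abc$ and powers in progressions]{Baker's explicit $abc$-conjecture and perfect powers in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Explicit $abc$-conjecture, arithmetic progressions, perfect powers}

\begin{abstract}
Consider the equation $n(n+d)\cdots(n+(k-1)d)=by^\ell$ in positive integers with $d>1$, $k\ge4$, $\gcd(n,d)=1$ and no prime factor of $b$ above $k$. Laishram and Shorey deduced from Baker's explicit $abc$-conjecture that $\ell\le7$, and that $k<e^{13006.2}$ if $\ell=7$. Under the same hypothesis we prove that $\ell\le3$, that $k<1000$ if $\ell=3$, and that $k<10^{10}$ if $\ell=2$. We also give a numerical bound for all solutions with $k\ge5$.
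\end{abstract}
\maketitle

\section{Introduction}

For a positive integer $m$ we write $N(m)$, $\om(m)$ and $P(m)$ for the product, the number and the largest of the distinct primes dividing $m$, with $P(1)=1$. Baker \cite{Bak04} proposed the following explicit form of the conjecture of Masser and Oesterl\'e.

\begin{conj}\label{Baker} {\bf Explicit $abc$-conjecture:}
If $a+b=c$ in pairwise coprime positive integers, and $N=N(abc)$, $\om=\om(N)$, then
\begin{align*}
c<\frac65\,N\,\frac{(\log N)^\om}{\om!}.
\end{align*}
\end{conj}

Laishram and Shorey \cite{LS12} showed that it implies $c<N^{7/4}$. The exponent was lowered to $1.72$ by Chim, Shorey and Sinha \cite{CSS} and to $1.7$ by Chim, Nair and Shorey \cite{CNS}. The principal application in \cite{LS12} is to the equation
\begin{align}\label{main}
n(n+d)\cdots(n+(k-1)d)=by^\ell .
\end{align}
Throughout, a solution of \eqref{main} means a solution in positive integers with
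\begin{align*}
d>1,\quad k\ge4,\quad \ell\ge2,\quad \gcd(n,d)=1,\quad P(b)\le k .
\end{align*}
By \cite[Theorem 2]{LS12}, Conjecture \ref{Baker} forces $\ell\le7$, with $k<e^{13006.2}$ in case $\ell=7$. That theorem gives no bound for $k$ when $\ell\le6$. We exclude the exponents $4,5,6,7$ for every $k$, and bound the solutions for the two exponents that remain.

\begin{thm}\label{T}
Assume Conjecture \ref{Baker}. Then every solution of \eqref{main} has $\ell\le3$. Moreover:
\begin{enumerate}
\item[$(i)$] if $\ell=3$, then $k<1000$, and $n+(k-1)d<10^{59}$ provided $k\ge5$;
\item[$(ii)$] if $\ell=2$, then $k<10^{10}$, and $n+(k-1)d<10^{306}$ provided $k\ge5$.
\end{enumerate}
\end{thm}

Erd\H{o}s and Selfridge \cite{ES} settled the case $d=b=1$. Hence, under Conjecture \ref{Baker}, a product of four or more consecutive terms of a coprime progression of positive integers is never an $\ell$-th power with $\ell\ge4$.

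There are infinitely many solutions with $(k,\ell,b)=(4,2,6)$, and one expects $(k,\ell)=(4,2)$ for every solution. We do not prove this. For $k\ge5$, Theorem \ref{T} and Lemma \ref{known} below reduce it, under Conjecture \ref{Baker}, to an explicit finite set of cases, namely cubes with $k<1000$ and squares with $101\le k<10^{10}$, of bounded size. We have not examined these cases.

Before \cite{LS12}, Saradha \cite{Sar} had derived $\ell\le29$ for $k\ge8$ from Conjecture \ref{Baker}. Shorey, for $\ell\ge4$, and Granville, for $\ell\in\{2,3\}$, had shown that the usual $abc$-conjecture bounds $k$; see \cite{LS12} and \cite{LS15}. Without any hypothesis, Gy\H{o}ry, Hajdu and Pint\'er \cite{GHP} solved \eqref{main} for $b=1$ and $k\le34$. For sufficiently large $k$, Bennett and Siksek \cite{BS} excluded prime exponents $\ell>\exp(10^k)$ when $b=1$, Pratt \cite{Pratt} excluded $\ell\le(\log\log k)^{1/5}$, and very recently Xu \cite{Xu} excluded all $\ell$. The thresholds for $k$ in \cite{Pratt} and \cite{Xu} are effective but have not been computed. They depend on quantitative forms of Faltings' theorem, and Pratt expects his to be extremely large. Theorem \ref{T} is conditional, but it applies to all $k\ge4$ and its constants are numerical.

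The proof in \cite{LS12} rests on the linear relations between three terms. If the terms have size $H$, such a relation has $c\approx H$ and, apart from the primes up to $k$, radical about $H^{3/\ell}$. We use instead the identities
\begin{gather}
z^2(z+3)+(z+1)(z+4)^2=2(z+2)^3,\label{five}\\
z^3(z+35)^2(z+56)+7(z+28)^3(z+36)(z+63)^2=8(z+21)(z+42)^5.\label{eight}
\end{gather}
The second gives $c\approx H^6$ and a radical of about $H^{8/\ell}$. We write Baker's inequality as a product over primes and average it over the translates of the identity along the progression.

Both identities define Belyi maps. Combining such maps with the $abc$-conjecture is an idea of Elkies \cite{Elk}, and it underlies Granville's argument mentioned above. What matters here is that the degree is small and that every factor is a term of the progression. We claim no novelty for the identities. Relations of low degree between the terms are standard in the construction of Frey curves (see \cite{BBGH}, \cite{GHP}), and \eqref{eight} is a M\"obius transform of $(z-1)^3(z+4)^2(z-5)+432z=(z+1)^3(z-4)^2(z+5)$. The product form of the inequality is close to Baker's first formulation \cite{Bak98}.

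We prove $\ell\le3$ in Sections 3, 4 and 5. Assertions $(i)$ and $(ii)$ are proved in Sections 6 and 7.

\section{Notation and Preliminaries}

The letter $p$ denotes a prime, $p_i$ is the $i$-th prime, and $\theta(t)=\sum_{p\le t}\log p$. Given a solution of \eqref{main}, we put
\begin{align*}
t_i=n+id\quad(0\le i<k),\qquad H=t_{k-1},\qquad Y=P(t_0\cdots t_{k-1}),\qquad x=\log k.
\end{align*}
Each $t_i$ is prime to $d$, and $\gcd(t_i,t_j)$ divides $i-j$. So a prime above $k$ divides at most one term, and
\begin{align*}
t_i=A_iX_i^\ell,
\end{align*}
where $P(A_i)\le k$ and the $X_i$ are pairwise coprime and have no prime factor up to $k$. Since $n>0$, we have
\begin{align}\label{size}
t_i\ge \frac{iH}{k-1}.
\end{align}

\begin{lemma}\label{primes}
For real $t>1$ and integers $m\ge1$ we have
\begin{enumerate}
\item[$(i)$] $\pi(t)<1.25506\,t/\log t$;
\item[$(ii)$] $\sum_{p\le t}1/p<\log\log t+0.2615+1/\log^2t$;
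\item[$(iii)$] $\theta(t)<1.0001\,t$;
\item[$(iv)$] $\sqrt{2\pi m}\,(m/e)^m\le m!\le e\sqrt m\,(m/e)^m$;
\item[$(v)$] $\ord_p((m-1)!)\ge\frac{m-1}{p-1}-\frac{\log m}{\log p}$.
\end{enumerate}
\end{lemma}

For $(i)$ and $(ii)$ see \cite[(3.6), (3.20)]{RS}, and for $(iii)$ see \cite{Sch}. Part $(iv)$ is Stirling's inequality. Part $(v)$ follows from Legendre's formula, since the sum of the digits of $m-1$ in base $p$ is at most $(p-1)\log m/\log p$.

The next lemma collects the unconditional results on \eqref{main} that we use.

\begin{lemma}\label{known}
Every solution of \eqref{main} has the following properties.
\begin{enumerate}
\item[$(i)$] $Y>k$, and therefore $H\ge Y^\ell>k^\ell$.
\item[$(ii)$] If $5\le k\le100$, then $\ell$ is odd.
\item[$(iii)$] $(k,\ell)\ne(4,5)$.
\item[$(iv)$] If $\ell=2$ and $k\ge10^{10}$, then $k<2\,\om(d)\,2^{\om(d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
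Part $(i)$ is the theorem of Shorey and Tijdeman \cite{ST}. Part $(iii)$ is contained in the complete solution of the case $\ell=5$ for small $k$ by Hajdu and Kov\'acs \cite{HK}. Part $(iv)$ is an inequality of Laishram and Shorey \cite{LS07}, quoted only in the range we need.

In $(ii)$ it is enough to exclude $\ell=2$ with $b$ squarefree. For $k=5$ this is done in \cite{BBGH} when $P(b)\le3$ and in \cite[Theorem 2]{Ten} when $P(b)=5$. For $7\le k\le100$ and $P(b)=k$ it is \cite[Theorem 1]{Ten}, which completes \cite{HLST}. If $k\ge6$ and $P(b)<k$, then deleting the last term gives a solution of length $k-1$, and we conclude by induction.
\end{proof}

From now on we assume Conjecture \ref{Baker}.

\begin{lemma}\label{abc}
Let $c$ and $N$ be as in Conjecture \ref{Baker}. Then
\begin{align}\label{17}
c<N^{1.7}.
\end{align}
Further, for $\la\ge1$ and $\al=1+1/\la$ we have
\begin{align}\label{prod}
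\log c<\log\ka+\sum_{p\mid N}(\al\log p+\log\la)
\end{align}
with $\ka=6/5$. If $\log N\ge m\la$ for an integer $m\ge1$, then \eqref{prod} holds with $\ka=6/(5\sqrt{2\pi m})$.
\end{lemma}

\begin{proof}
Inequality \eqref{17} is proved in \cite{CNS}. With $t=(\log N)/\la$ we have
\begin{align*}
\frac{(\log N)^\om}{\om!}=\la^\om N^{1/\la}\cdot\frac{t^\om e^{-t}}{\om!},
\end{align*}
and the last factor is at most $1$. If $t\ge m$, then this factor is largest for $\om=h=\lfloor t\rfloor\ge m$. It is then at most $h^he^{-h}/h!\le(2\pi m)^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{T} for $\ell\ge4$ and $k\ge101$}

The three lemmas of this section hold for all $\ell\ge2$ and will be used again in Sections 6 and 7. Let $k\ge101$ and put
\begin{align*}
W=k-63\ge38,\qquad J=\{0,21,28,35,36,42,56,63\}.
\end{align*}
Fix $i$ with $0\le i<W$ and write $s_j=t_{i+j}$. Taking $z=t_i/d$ in \eqref{eight}, we get $T_1+T_2=T_3$, where
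\begin{align*}
T_1=s_0^3s_{35}^2s_{56},\qquad T_2=7s_{28}^3s_{36}s_{63}^2,\qquad T_3=8s_{21}s_{42}^5.
\end{align*}
Let $g_i=\gcd(T_1,T_3)$ and $\Pi_i=\prod_{j\in J}s_j$. Let $B_i$ be the largest divisor of $\Pi_i$ composed of $2,3,5$ and $7$. For $\tau\ge0$ define the non-increasing function
\begin{align*}
\Gamma(\tau)=\frac1W\sum_{0\le i<W}(\log g_i-\tau\log B_i).
\end{align*}

\begin{lemma}\label{gcd}
We have $g_i\le2^8\cdot3^6\cdot5\cdot7^6<e^{25.5}$. For $0\le\tau\le\frac12$,
\begin{align*}
\Gamma(\tau)\le\Big(1+\frac8W\Big)\big(6.252-9.34\,\tau+0.322\max(0,1-3\tau)\big).
\end{align*}
In particular $\Gamma(\tau)\le1.92$ for all $\tau\ge\frac12$.
\end{lemma}

\begin{proof}
An odd prime factor of $g_i$ divides a difference between an element of $\{21,42\}$ and an element of $\{0,35,56\}$. Hence $P(g_i)\le7$. A prime dividing $d$ divides neither $g_i$ nor $B_i$.

Let $p\le7$ and $p\nmid d$. Then $z=n/d+i$ is a $p$-adic integer and $\ord_p(s_j)=\ord_p(z+j)$. Reducing $J$ modulo $8$, $9$, $5$ and $49$, we find the bounds below. The last row names a $T_\nu$ whose order at $p$ equals the stated bound for $g_i$.
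\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$p$ & \multicolumn{4}{c|}{$2$} & \multicolumn{2}{c|}{$3$} & $5$ & $7$\\ \hline
modulus & \multicolumn{4}{c|}{$4$} & \multicolumn{2}{c|}{$9$} & $5$ & $7$\\ \hline
class of $z$ & $3$ & $1$ & $2$ & $0$ & $3,\,6$ & $0$ & $4$ & $0$\\ \hline
$\ord_p(g_i)\le$ & $2$ & $4$ & $4$ & $8$ & $3$ & $6$ & $1$ & $6$\\ \hline
$\ord_p(B_i)\ge$ & $4$ & $6$ & $6$ & $11$ & $6$ & $8$ & $3$ & $8$\\ \hline
 & $T_1$ & $T_3$ & $T_1$ & $T_3$ & $T_1$ & $T_3$ & $T_1$ or $T_3$ & $T_1$ or $T_3$\\ \hline
\end{tabular}
\end{center}
For $p=5$ we have used $s_{56}-s_{21}=35d$. For $p=7$ we have used that the seven integers $j/7$ with $j\in J\setminus\{36\}$ are distinct modulo $7$, so that exactly one $s_j$ is divisible by $49$. In all classes not listed, $p\nmid g_i$. This proves the first assertion.

As $i$ varies, $z$ falls in a given class modulo $M\le9$ at most $(W+8)/M$ times. For $\tau\le\frac12$ and $p\ne5$, the upper bounds for $\ord_p(g_i)-\tau\ord_p(B_i)$ given by the table are non-negative. Therefore $\Gamma(\tau)$ is at most $1+8/W$ times
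\begin{align*}
\frac{18-27\tau}{4}\log2+\frac{12-20\tau}{9}\log3+\frac{\max(0,1-3\tau)}{5}\log5+\frac{6-8\tau}{7}\log7,
\end{align*}
which gives the second assertion.
\end{proof}

For $Z\ge k$ put
\begin{align*}
S_0(Z)=\frac1W\sum_{11\le p\le Z}\Big\lceil\frac Wp\Big\rceil,\qquad
S_1(Z)=\frac1W\sum_{11\le p\le Z}\Big\lceil\frac Wp\Big\rceil\log p .
\end{align*}
Our basic inequality is the following.

\begin{lemma}\label{basic}
Let $Z\ge k$, $\la\ge1$, $\al=1+1/\la$ and $0\le\tau\le\frac34$. Suppose that
\begin{align}\label{hyp}
\ell\tau\ge\al+\frac{\log\la}{\log Z}\qquad\text{or}\qquad Y\le Z.
\end{align}
Then
\begin{align}\label{key}
(6-8\tau)(\log H-1)<C+\Gamma(\tau)+8(\al-\tau)S_1(Z)+8S_0(Z)\log\la
\end{align}
with $C=\log0.15+\al\log210+4\log\la$. If $k^{\ell-1}\ge10^6$, then we may take $C=8.22$ when $\la=4$, and $C=13.18$ when $\la=15$.
\end{lemma}

\begin{proof}
Fix $i$ and let $U_i=s_{36}$. The mean of $J$ is less than $36$, so $\Pi_i\le U_i^8$. With $\delta=d/U_i<1/36$ we also have
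\begin{align*}
s_{21}s_{42}^5=U_i^6(1-15\delta)(1+6\delta)^5\ge U_i^6(1-15\delta)(1+30\delta)\ge U_i^6.
\end{align*}
Thus the coprime triple $(T_1,T_2,T_3)/g_i$ has $c\ge8U_i^6/g_i$, and its radical $N$ divides $14\Pi_i$.

If a prime $p>Z$ divides $\Pi_i$, then $\ord_p(\Pi_i)\ge\ell$ and the first alternative in \eqref{hyp} holds. So $\al\log p+\log\la\le\tau\ord_p(\Pi_i)\log p$ for these primes. Writing
\begin{align*}
E_i=\sum_{11\le p\le Z,\ p\mid\Pi_i}\big((\al-\tau)\log p+\log\la\big),
\end{align*}
we obtain
\begin{align*}
\sum_{p\ge11,\ p\mid\Pi_i}(\al\log p+\log\la)\le\tau\log\frac{\Pi_i}{B_i}+E_i.
\end{align*}
Now \eqref{prod} gives
\begin{align}\label{one}
(6-8\tau)\log U_i<\log\frac\ka8+\al\log210+4\log\la+\log g_i-\tau\log B_i+E_i.
\end{align}

We average \eqref{one} over $0\le i<W$. A prime $p$ divides $\Pi_i$ for at most $8\lceil W/p\rceil$ values of $i$. The geometric mean is superadditive, so that of the numbers $i+36=(i+1)+35$ is at least
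\begin{align*}
(W!)^{1/W}+35>\frac We+35>\frac{k-1}{e}.
\end{align*}
By \eqref{size}, the mean of $\log U_i$ exceeds $\log H-1$. With $\ka=6/5$ this proves \eqref{key}.

Suppose that $k^{\ell-1}\ge10^6$. Then $U_i>36\cdot10^6$ by \eqref{size} and Lemma \ref{known} $(i)$. Hence $\log c>80$ by Lemma \ref{gcd}, and $\log N>45$ by \eqref{17}. So we may take $m=11$ in Lemma \ref{abc} when $\la=4$, and $m=3$ when $\la=15$. This gives the stated values of $C$.
\end{proof}

\begin{lemma}\label{sums}
For $Z\ge k$ we have
\begin{align*}
S_1(Z)&\le x-c_1+1.0001\,\frac{Z-k}{W},\\
S_0(Z)&\le\log\log W-c_2+\frac{1.25506\,Z}{W\log Z},\\
S_0(k)&\le\log x-c_3.
\end{align*}
Here we may take $(c_1,c_2,c_3)=(1.01,\,0.839,\,0.32)$ for all $k\ge101$, and $(c_1,c_2,c_3)=(1.94,\,0.893,\,0.7)$ for $k\ge1000$.
\end{lemma}

\begin{proof}
Let $r=k/W>1$, which decreases with $k$. Since $\lceil W/p\rceil=1+\lfloor(W-1)/p\rfloor$ and $\sum_{p\le7}\frac{\log p}{p-1}>1.969$, Lemma \ref{primes} $(iii)$--$(v)$ give
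\begin{align*}
WS_1(Z)&\le\theta(Z)-\log210+\log(W-1)!-\sum_{p\le7}\ord_p((W-1)!)\log p\\
&\le1.0001Z+W(\log W-2.969)+3.5\log W-2.37.
\end{align*}
Hence
\begin{align*}
S_1(Z)-x-1.0001\,\frac{Z-k}W\le(1.0001r-\log r)+\frac{3.5\log W-2.37}{W}-2.969.
\end{align*}
The right side decreases with $k$. It is below $-1.01$ at $k=101$ and below $-1.94$ at $k=1000$.

The second inequality follows from $S_0(Z)\le\sum_{11\le p\le W}1/p+\pi(Z)/W$ and Lemma \ref{primes} $(i)$, $(ii)$. Since $\log\log W=\log(x-\log r)\le\log x-(\log r)/x$, it implies
\begin{align*}
S_0(k)\le\log x-c_2+\frac{1.25506\,r-\log r}{x}.
\end{align*}
The last term decreases with $k$. It is below $0.512$ at $k=101$ and below $0.185$ at $k=1000$.
\end{proof}

Now let $\ell\ge4$. We apply Lemma \ref{basic} with $Z=k$, $\la=4$ and $\tau=0.39$. Condition \eqref{hyp} holds because $\frac54+\frac{\log4}{\log101}<1.56$. We have $C=8.22$, $\Gamma(0.39)\le3.16$, $8\log4<11.1$ and $\log H>4x$. Hence
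\begin{align*}
2.88(4x-1)<8.22+3.16+6.88(x-1.01)+11.1(\log x-0.32),
\end{align*}
and so
\begin{align*}
4.64x-11.1\log x<3.76.
\end{align*}
The left side increases for $x\ge\log101$ and exceeds $4.4$ at $x=\log101$. This contradiction shows that $\ell\le3$ when $k\ge101$. \qed

\section{Proof of Theorem \ref{T} for $\ell\ge4$ and $5\le k\le100$}

In this range we use \eqref{five}.

\begin{lemma}\label{block}
Let $\ell\ge3$ and $0\le i\le k-5$, and put $R=N(2A_i\cdots A_{i+4})$. Then
\begin{align*}
t_{i+2}<2R^{\,\beta(\ell)},\qquad\text{where}\quad\beta(\ell)=\frac{3.4(\ell-1)}{6\ell-17}.
\end{align*}
\end{lemma}

\begin{proof}
Write $s_j=t_{i+j}$, $u=s_2$ and $X=X_i\cdots X_{i+4}$. By \eqref{five},
\begin{align*}
s_0^2s_3+s_1s_4^2=2u^3.
\end{align*}
The greatest common divisor $g$ of the three members is a power of $2$, because $\gcd(u,s_0s_3)$ divides $2$. Let $f=\ord_2(s_0\cdots s_4)$. If $d$ is even, then $g=1$ and $f=0$. If $d$ is odd, there are three cases:
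\begin{align*}
g=2,\ f\ge3\quad&\text{if } u\text{ is odd},\\
g=4,\ f\ge4\quad&\text{if } u\equiv0\pmod4,\\
g=16,\ f\ge6\quad&\text{if } u\equiv2\pmod4.
\end{align*}
In every case $(2/g)\,2^{3(f-1)/5}\ge1$. Since $u^5\ge s_0\cdots s_4\ge2^{f-1}RX^\ell$, the triple obtained on dividing by $g$ satisfies
\begin{align*}
c=\frac{2u^3}{g}\ge(RX^\ell)^{3/5}.
\end{align*}
Its radical is at most $RX\le R^{1-1/\ell}c^{5/(3\ell)}$. By \eqref{17} we get $c<R^{3\beta(\ell)}$, and the lemma follows from $u^3\le8c$.
\end{proof}

For $k\ge5$ put $m=\lfloor k/5\rfloor$ and
\begin{align*}
F(k)=\log6+\sum_{5\le p\le k}\Big(\frac5p+\frac1m\Big)\log p.
\end{align*}

\begin{lemma}\label{short}
If $\ell\ge3$ and $k\ge5$, then $\log H<1.71+\beta(\ell)F(k)$.
\end{lemma}

\begin{proof}
Divide the last $5m$ terms into $m$ blocks of five consecutive terms. A prime $p\ge5$ divides at most $5m/p+1$ of these terms. So the mean of $\log R$ over the blocks is at most $F(k)$.

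By \eqref{size}, the middle terms of the blocks are at least $H(5j+2)/(5m-1)$ for $0\le j<m$. By concavity of the logarithm,
\begin{align*}
\sum_{j=0}^{m-1}\log\frac{5j+2}{5m-1}&\ge\log2+\frac15\int_{9/2}^{5m-1/2}\log t\,dt-m\log(5m-1)\\
&>-m+\frac13-\frac{\log(5m)}{10}>-1.01m.
\end{align*}
We now average Lemma \ref{block} over the blocks and use $1.01+\log2<1.71$.
\end{proof}

Let $5\le k\le100$ and $\ell\ge4$. By Lemma \ref{known} $(ii)$ we have $\ell\ge5$, so $\beta(\ell)\le\beta(5)<1.047$. Let $q$ be the least prime above $k$. Then $H\ge q^5$, and Lemma \ref{short} gives
\begin{align}\label{FG}
F(k)>G(k):=\frac{5\log q-1.71}{1.047}.
\end{align}
Replacing $k$ by the largest prime not exceeding it leaves $G(k)$ unchanged and does not decrease $F(k)$. So it suffices to refute \eqref{FG} for prime $k$, which is done by the following table.
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3.5pt}
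\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$k$ & 5 & 7 & 11 & 13 & 17 & 19 & 23 & 29 & 31 & 37 & 41 & 43\\ \hline
$F(k)<$ & 5.1 & 8.4 & 8.9 & 11.2 & 11.5 & 13.3 & 13.6 & 14.0 & 14.4 & 14.8 & 15.2 & 16.1\\ \hline
$G(k)>$ & 7.6 & 9.8 & 10.6 & 11.8 & 12.4 & 13.3 & 14.4 & 14.7 & 15.6 & 16.1 & 16.3 & 16.7\\ \hline\hline
$k$ & 47 & 53 & 59 & 61 & 67 & 71 & 73 & 79 & 83 & 89 & 97 & \\ \hline
$F(k)<$ & 16.5 & 16.8 & 17.1 & 17.5 & 17.8 & 18.1 & 18.7 & 18.9 & 19.2 & 19.4 & 19.4 & \\ \hline
$G(k)>$ & 17.3 & 17.8 & 17.9 & 18.4 & 18.7 & 18.8 & 19.2 & 19.4 & 19.8 & 20.2 & 20.4 & \\ \hline
\end{tabular}
\end{center}
Hence $\ell\le3$ when $5\le k\le100$. \qed

\section{Proof of Theorem \ref{T} for $\ell\ge4$ and $k=4$}

The case $\ell=5$ is excluded by Lemma \ref{known} $(iii)$.

\subsection{$\ell\ge6$}
By Lemma \ref{known} $(i)$ we can choose $j\in\{1,2\}$ with $X=X_{j-1}X_jX_{j+1}>1$. Let $V\ge5$ be the largest of the three factors. Divide $t_{j-1}+t_{j+1}=2t_j$ by $\gcd(t_{j-1},t_{j+1})\in\{1,2\}$. The product of the resulting coprime triple is $AX^\ell$ with $R=N(A)\le6$. By \eqref{17},
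\begin{align}\label{V}
V^6\le c<(RX)^{1.7}.
\end{align}
If one of the three factors of $X$ is $1$, then $X\le V^2$ and $V^{2.6}<6^{1.7}$, which is false for $V\ge5$. Otherwise $V\ge11$, as the factors are pairwise coprime and prime to $6$. The product of the triple is at most $c^3/4$, so
\begin{align*}
4RX^6\le c^3<(RX)^{5.1}.
\end{align*}
This gives $X^{0.9}<6^{4.1}/4$ and $X<752$. But $(6\cdot752)^{1.7}<11^6$, contrary to \eqref{V}.

\subsection{$\ell=4$}
This case needs no conjecture. The next statement goes back to Lucas (see \cite[p.~630]{Dic}); we include a proof.

\begin{lemma}\label{lucas}
Let $f,h,w$ be odd, pairwise coprime positive integers with $3\nmid fw$ and $f^4+3h^4=4w^4$. Then $f=h=w=1$.
\end{lemma}

\begin{proof}
In $(2w^2-f^2)(2w^2+f^2)=3h^4$ the factors are positive and coprime, and $3$ divides the second. Hence
\begin{align*}
2w^2-f^2=v^4,\qquad 2w^2+f^2=3u^4,\qquad h=uv
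\end{align*}
with positive integers $u,v$ such that $\gcd(v,6u)=1$. In particular $v^4+3u^4=4w^2$. So the elliptic curve $E:\eta^2=\xi^3+3\xi$ has the rational points
\begin{align*}
Q_1=\Big(\frac{f^2}{h^2},\frac{2fw^2}{h^3}\Big),\qquad Q_2=\Big(\frac{v^2}{u^2},\frac{2vw}{u^3}\Big),\qquad T=(0,0).
\end{align*}
The group $E(\Q)$ has rank at most $1$ and torsion subgroup $\{O,T\}$, by \cite[Propositions X.6.1, X.6.2]{Sil}. Thus $rQ_1+sQ_2\in\{O,T\}$ for some coprime integers $r,s$. The descent homomorphism $E(\Q)\to\Q^*/\Q^{*2}$ induced by $\xi$ is trivial on $Q_1$ and $Q_2$ and sends $T$ to $3$. Therefore $rQ_1+sQ_2=O$.

Suppose that a prime $p$ divides $v$. Then $p\ge5$, so $E$ has good reduction at $p$. Modulo $p$ we have $Q_1\equiv O$ and $Q_2\equiv T$. Hence $s$ is even, $r$ is odd, and $Q_1\in2E(\Q)$. By the duplication formula,
\begin{align*}
\frac{f^2}{h^2}=\frac{(\xi^2-3)^2}{4\xi(\xi^2+3)}
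\end{align*}
for some $\xi\in\Q^*$. The order at $2$ of the right side is $-2-|\ord_2(\xi)|$, while that of the left side is $0$. This contradiction shows that $v=1$.

Now $3u^4-2f^2=1$. By Bumby's theorem \cite{Bum}, the only positive solutions are $(u,f)=(1,1)$ and $(3,11)$. The second gives $w^2=61$, so $f=h=w=1$.
\end{proof}

Let $k=\ell=4$. Then $t_i=2^{\mu_i}3^{\nu_i}X_i^4$ with $X_i^4\equiv1\pmod{48}$. If $d$ is even, then all $\mu_i$ vanish and no term is congruent to $2$ modulo $3$. This forces $3\mid d$. The terms are then four distinct squares in arithmetic progression, which is impossible by Euler's theorem.

Let $d$ be odd. Reversing the order of the terms if necessary, we may assume that $t_0$ and $t_2$ are odd. They are coprime and incongruent modulo $4$. So one of them contains $3$ to an odd power $\nu$, and the other is a fourth power $f^4$ prime to $3$. Then $2t_1=t_0+t_2\equiv4\pmod8$ and $3\nmid t_1$, whence $t_1=2w^4$ with $w$ prime to $6$. It follows that $3^\nu\equiv3\pmod{16}$, that is, $\nu\equiv1\pmod4$. Thus $\{t_0,t_2\}=\{f^4,3h^4\}$ and $f^4+3h^4=4w^4$. Lemma \ref{lucas} gives $\{t_0,t_2\}=\{1,3\}$, contrary to $d>1$.

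This completes the proof that $\ell\le3$. \qed

\section{$\ell=3$}

Suppose that $\ell=3$ and $k\ge1000$. We apply Lemma \ref{basic} twice, each time with $\la=4$ and $C=8.22$.

We first show that $Y>7k$. Otherwise $Y=\rho k$ with $1<\rho\le7$. Take $Z=Y$ and $\tau=0$. Since $k/W\le1000/937$, Lemmas \ref{gcd} and \ref{sums} give
\begin{align*}
\Gamma(0)\le6.64,\qquad S_1(Z)\le x-1.94+1.068(\rho-1),\qquad S_0(Z)\le S_0(7k)\le\log x+0.17.
\end{align*}
Inserting these bounds and $\log H\ge3x+3\log\rho$ in \eqref{key}, we get
\begin{align*}
(8x-11.1\log x)+(18\log\rho-10.68\rho)<-7.3.
\end{align*}
The first bracket exceeds $33.8$ for $x\ge\log1000$. The second is concave in $\rho$ and exceeds $-39.8$ at both $\rho=1$ and $\rho=7$. So the left side exceeds $-6$, a contradiction.

Hence $\log H-1>3x+4.837$. Now take $Z=k$ and
\begin{align*}
\tau=\frac5{12}+\frac{\log4}{3x}.
\end{align*}
Then \eqref{hyp} holds and $\frac13<\tau<\frac12$, so $\Gamma(\tau)\le6.31-9.41\tau$. By \eqref{key},
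\begin{align*}
(6-8\tau)(3x+4.837)<14.53-9.41\tau+(10-8\tau)(x-1.94)+11.1(\log x-0.7).
\end{align*}
Substituting the value of $\tau$, we obtain
\begin{align*}
\frac{4x}3+15.59-\frac{20.71}x-11.1\log x<0.
\end{align*}
The left side increases for $x\ge6$ and exceeds $0.3$ at $x=\log1000$. This contradiction proves that $k<1000$.

It remains to bound $H$. If $5\le k\le100$, then $F(k)<19.4$ by the table in Section 4, and $\beta(3)=6.8$. So Lemma \ref{short} gives $\log H<134$. If $101\le k<1000$, we use Lemma \ref{basic} with $Z=k$, $\la=4$, $\tau=0.52$ and the general value of $C$, which is below $10.34$. Here $S_1(k)\le5.9$ and $S_0(k)\le1.62$. Thus $1.84(\log H-1)<65$ and $\log H<37$. In both cases $H<10^{59}$. \qed

\section{$\ell=2$}

Suppose that $\ell=2$ and $k\ge10^{10}$. We apply Lemma \ref{basic} with $Z=k$, $\la=15$ and $\tau=0.5925$. Condition \eqref{hyp} holds because $\frac{16}{15}+\frac{\log15}{10\log10}<1.185$. We have $C=13.18$ and $\Gamma(\tau)\le\Gamma(\frac12)\le1.6$. Hence
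\begin{align*}
1.26(\log H-1)<14.78+3.8(x-1.94)+21.67(\log x-0.7).
\end{align*}
Since $d<H/(k-1)$, this gives
\begin{align*}
\log d<D(x):=2.016x+17.2\log x-5.15.
\end{align*}
Put $s=\om(d)$ and $x_s=\log(2s)+s\log2$. By Lemma \ref{known} $(iv)$ we have $x<x_s$. As $54\cdot2^{27}<10^{10}$, this forces $s\ge28$. Also
\begin{align}\label{last}
\theta(p_s)\le\log d<D(x_s).
\end{align}
For $s=28$ we have $D(x_{28})<96.4$, whereas $\theta(p_{28})=\theta(107)>97.6$. When $s\ge28$ increases by $1$, the number $x_s$ increases by less than $0.73$. So $D(x_s)$ increases by less than $2.1$, while $\theta(p_s)$ increases by at least $\log109>4$. Thus \eqref{last} fails for every $s\ge28$, and $k<10^{10}$.

Finally let $k\ge5$. Then $101\le k<10^{10}$ by Lemma \ref{known} $(ii)$. Take $Z=\max(k,1000)$, $\la=7$ and $\tau=0.7125$. Condition \eqref{hyp} holds because $\frac87+\frac{\log7}{\log1000}<1.425$. Lemma \ref{sums} gives $S_1(Z)\le30$ and $S_0(Z)\le6$. Further $C<12$ and $\Gamma(\tau)\le1.92$. By \eqref{key},
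\begin{align*}
0.3(\log H-1)<12+1.92+103.3+93.5<211.
\end{align*}
Hence $H<10^{306}$, and the proof of Theorem \ref{T} is complete. \qed

\begin{thebibliography}{BBGH06}

\bibitem[Bak98]{Bak98} A. Baker, \emph{Logarithmic forms and the $abc$-conjecture}, Number Theory (Eger, 1996), de Gruyter, Berlin (1998), 37--44.

\bibitem[Bak04]{Bak04} A. Baker, \emph{Experiments on the $abc$-conjecture}, Publ. Math. Debrecen {\bf 65} (2004), 253--260.

\bibitem[BBGH06]{BBGH} M. A. Bennett, N. Bruin, K. Gy\H{o}ry and L. Hajdu, \emph{Powers from products of consecutive terms in arithmetic progression}, Proc. London Math. Soc. (3) {\bf 92} (2006), 273--306.

\bibitem[BeSi20]{BS} M. A. Bennett and S. Siksek, \emph{A conjecture of Erd\H{o}s, supersingular primes and short character sums}, Ann. of Math. (2) {\bf 191} (2020), 355--392.

\bibitem[Bum67]{Bum} R. T. Bumby, \emph{The Diophantine equation $3x^4-2y^2=1$}, Math. Scand. {\bf 21} (1967), 144--148.

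\bibitem[CNS18]{CNS} K. C. Chim, S. G. Nair and T. N. Shorey, \emph{Explicit $abc$-conjecture and its applications}, Hardy--Ramanujan J. {\bf 41} (2018), 143--156.

\bibitem[CSS19]{CSS} K. C. Chim, T. N. Shorey and S. B. Sinha, \emph{On Baker's explicit $abc$-conjecture}, Publ. Math. Debrecen {\bf 94} (2019), 435--453.

\bibitem[Dic20]{Dic} L. E. Dickson, \emph{History of the Theory of Numbers}, Vol. II, Carnegie Institution, Washington, 1920.

\bibitem[Elk91]{Elk} N. D. Elkies, \emph{ABC implies Mordell}, Int. Math. Res. Not. (1991), no. 7, 99--109.

\bibitem[ErSe75]{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. {\bf 19} (1975), 292--301.

\bibitem[GHP09]{GHP} K. Gy\H{o}ry, L. Hajdu and \'A. Pint\'er, \emph{Perfect powers from products of consecutive terms in arithmetic progression}, Compositio Math. {\bf 145} (2009), 845--864.

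\bibitem[HaKo11]{HK} L. Hajdu and T. Kov\'acs, \emph{Almost fifth powers in arithmetic progression}, J. Number Theory {\bf 131} (2011), 1912--1923.

\bibitem[HLST07]{HLST} N. Hirata-Kohno, S. Laishram, T. N. Shorey and R. Tijdeman, \emph{An extension of a theorem of Euler}, Acta Arith. {\bf 129} (2007), 71--102.

\bibitem[LaSh07]{LS07} S. Laishram and T. N. Shorey, \emph{The equation $n(n+d)\cdots(n+(k-1)d)=by^2$ with $\om(d)\le6$ or $d\le10^{10}$}, Acta Arith. {\bf 129} (2007), 249--305.

\bibitem[LaSh12]{LS12} S. Laishram and T. N. Shorey, \emph{Baker's explicit $abc$-conjecture and applications}, Acta Arith. {\bf 155} (2012), 419--429; arXiv:1112.2461.

\bibitem[LaSh15]{LS15} S. Laishram and T. N. Shorey, \emph{Perfect powers in arithmetic progressions}, J. Comb. Number Theory {\bf 7} (2015), 95--110.

\bibitem[Pra26]{Pratt} K. Pratt, \emph{Perfect powers with small exponents from products of terms in progression}, arXiv:2611.33008.

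\bibitem[RoSc62]{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. {\bf 6} (1962), 64--94.

\bibitem[Sar12]{Sar} N. Saradha, \emph{Application of the explicit $abc$-conjecture to two Diophantine equations}, Acta Arith. {\bf 151} (2012), 401--419.

\bibitem[Sch76]{Sch} L. Schoenfeld, \emph{Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$. II}, Math. Comp. {\bf 30} (1976), 337--360.

\bibitem[ShTi90]{ST} T. N. Shorey and R. Tijdeman, \emph{On the greatest prime factor of an arithmetical progression}, A Tribute to Paul Erd\H{o}s, Cambridge Univ. Press (1990), 385--389.

\bibitem[Sil09]{Sil} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., GTM 106, Springer, 2009.

\bibitem[Ten08]{Ten} Sz. Tengely, \emph{Note on the paper ``An extension of a theorem of Euler'' by Hirata-Kohno et al.}, Acta Arith. {\bf 134} (2008), 329--335; arXiv:0707.0596.

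\bibitem[Xu26]{Xu} S. Xu, \emph{A conjecture of Erd\H{o}s on products of terms in arithmetic progression}, arXiv:2612.26206.

\end{thebibliography}
\end{document}
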